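\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{COR}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KN}{\mathbb{K}^{\mathbb{N}}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathord{\restriction}}

\title[Palamodov's conjecture and the Cohen model]{Palamodov's conjecture on Ext for locally convex spaces and the Cohen model}
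\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palamodov conjectured in 1971 that $\Ext^k(E,X)=0$ for all $k>0$ whenever $E$ is a metrizable locally convex space, $X$ is a complete (DF)-space, and one of the two is nuclear. Wengenroth refuted this under the continuum hypothesis. We determine what happens without that hypothesis. The half of the conjecture in which $X$ is nuclear is independent of \textsf{ZFC}: it holds after adding $\beth_\omega$ Cohen reals. In that model, in fact, $\Ext^k(E,-)$ commutes with all acyclic countable inductive limits of Fr\'echet spaces. The half in which $E$ is nuclear is refutable in \textsf{ZFC}. The consistency proof adapts to bounded families of functionals the higher-dimensional $\Delta$-system method of Bergfalk, Hru\v{s}\'ak and Lambie-Hanson.
\end{abstract}

\subjclass[2020]{46M18, 46A13, 03E35, 03E75}
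\keywords{Locally convex space, Ext, nuclear space, derived limit, Cohen forcing, Delta system}

\maketitle

\section{Introduction}

Homological algebra in the category of locally convex spaces was developed by Palamodov \cite{Pa}. Its basic invariants are the groups $\Ext^k(E,X)$, the first of which vanishes exactly when every topologically exact sequence $0\to X\to Y\to E\to 0$ splits. Among the problems closing \cite{Pa} is the conjecture that $\Ext^k(E,X)=0$ for all $k>0$, provided that $E$ is metrizable, $X$ is a complete (DF)-space, and either
\begin{enumerate}
\item[(P1)] $X$ is nuclear, or
\item[(P2)] $E$ is nuclear.
\end{enumerate}
The spaces $X$ in (P1) include the tempered distributions, the distributions with compact support, and the space $\varphi$ of finitely supported sequences. Wengenroth \cite{W1} showed that the continuum hypothesis refutes the conjecture, already with $X=\varphi$; see also \cite[\S5.1]{W2}. That leaves open whether the conjecture, or either half of it, is consistent with \textsf{ZFC}. We know of no earlier consistency proof or \textsf{ZFC} counterexample for either half.

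A similar situation arose in algebraic topology. Marde\v{s}i\'c and Prasolov \cite{MP} used the continuum hypothesis to show that a certain inverse system $\mathbf A$ indexed by $\baire$ can have a nonzero derived limit. The vanishing of all its higher derived limits was shown consistent by Bergfalk and Lambie-Hanson \cite{BL} from a weakly compact cardinal, and then by Bergfalk, Hru\v{s}\'ak and Lambie-Hanson \cite{BHL} from \textsf{ZFC} alone. Bannister \cite{Ba} extended the latter result to direct sums of arbitrary towers of abelian groups. We prove a counterpart of these theorems in functional analysis.

\begin{THM}
Let $\chi\geq\beth_\omega$. The following holds after forcing with $\Add(\omega,\chi)$. If $E$ is a semi-metrizable locally convex space and $(X_m)_{m<\omega}$ is an acyclic inductive sequence of Fr\'echet spaces, then the natural map
\[
\operatorname*{colim}_m\Ext^k(E,X_m)\longrightarrow\Ext^k(E,\operatorname*{ind}_m X_m)
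\]
is an isomorphism for every $k\geq0$.
\end{THM}

Acyclicity is recalled in Section \ref{ss:ext}. It holds for all strict (LF)-spaces and all complete nuclear (DF)-spaces. Together with the counterexamples of Section \ref{s:counter}, the theorem settles the status of both halves of the conjecture.

\begin{COR}
\leavevmode
\begin{enumerate}
\item Case \textup{(P1)} of Palamodov's conjecture holds in the above model, and is therefore independent of \textsf{ZFC}.
\item Case \textup{(P2)} holds in that model for all acyclic \textup{(LB)}-spaces $X$.
\item Case \textup{(P2)} is false in general: \textsf{ZFC} proves that $\Ext^2(\KN,X)\neq0$ for some complete \textup{(DF)}-space $X$.
\end{enumerate}
\end{COR}

The Main Theorem reduces to the triviality of certain cocycles indexed by $\baire$. Their values are infinite families of functionals, subject to a weighted equicontinuity condition. The strategy for trivializing them comes from \cite{BHL} and has two parts.
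\begin{itemize}
\item A higher-dimensional $\Delta$-system and a barycentric subdivision trivialize the cocycle on a large set of Cohen reals.
\item Vanishing in lower degrees carries this trivialization to all of $\baire$.
\end{itemize}
The second part transfers with little change, but the first needs a new ending. In \cite{BHL} the values of a cocycle are finite objects. They can be made \emph{equal} on the simplices of the subdivision, where they then cancel. Our values lie in spaces of arbitrary size, and only their \emph{bounds} can be made equal. We are left with a uniformly bounded cocycle, which we remove by weak$^*$ compactness.

Section \ref{s:prelim} contains a $\Delta$-system lemma and the reduction from $\Ext$ to cocycles. Section \ref{s:base} treats degree zero. Sections \ref{s:prop} and \ref{s:def} carry out the second and first parts of the strategy in \textsf{ZFC}, under hypotheses that are verified for the Cohen model in Section \ref{s:higher}. Section \ref{s:counter} gives the counterexamples, and Section \ref{s:concl} lists questions.

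\section{Preliminaries}\label{s:prelim}

\subsection{Notational conventions}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Locally convex spaces need not be Hausdorff, although metrizable spaces and complete spaces are. A space is \emph{semi-metrizable} if it has a countable base of zero neighborhoods. We write $L(E,X)$ for the continuous linear maps and $E'$ for $L(E,\K)$. A sequence of locally convex spaces is \emph{exact} if it is algebraically exact and each map is open onto its range.

Functions in $\baire$ are ordered pointwise, and $\wedge$ denotes pointwise minimum. A finite set $s$ of ordinals is identified with its increasing enumeration, and $s[I]=\{s(i)\mid i\in I\}$. The conditions of $\Add(\omega,\chi)$ are the finite partial functions from $\chi\times\omega$ to $\omega$. We write $G$ for a generic filter and $f_\alpha\in\baire$ for the $\alpha$th Cohen real. For $A\subseteq\chi$ we put $\mathcal F_A=\{f_\alpha\mid\alpha\in A\}$.

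\subsection{Higher-dimensional $\Delta$-systems}
Results of the following kind go back to the canonical Ramsey theorem \cite{ER} and to work of Todor\v{c}evi\'c and Shelah; see \cite{LH}. We prove the form we need.

\begin{lemma}\label{l:delta}
Let $d\geq1$, let $\lambda$ be an infinite cardinal, and let $Y$ be a set of at least $\beth_{2d}(\lambda)^+$ ordinals. Assign to each $s\in[Y]^d$ a sequence $(\xi_n(s))_{n<\omega}$ of ordinals and a label $\Phi_s$ from a fixed set of size $2^{\aleph_0}$. Then there are $H\subseteq Y$ of order type $\lambda^+$, sets $I_n\subseteq d$, and functions $v_n$ on $[H]^{|I_n|}$ such that:
\begin{enumerate}
\item $\Phi_s$ is the same for all $s\in[H]^d$;
\item $\xi_n(s)=v_n(s[I_n])$ for all $s\in[H]^d$ and $n<\omega$;
\item if $v_n(t)=v_{n'}(t')$, then $t=t'$ and $v_n=v_{n'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $u\in[Y]^{2d}$ by the labels of its $d$-element subsets and by the list of equations $\xi_n(u[I])=\xi_{n'}(u[I'])$ that hold. The Erd\H{o}s--Rado theorem $\beth_{2d-1}(\kappa)^+\to(\kappa^+)^{2d}_\kappa$, with $\kappa=2^\lambda$, gives a homogeneous set $K$ of order type $\lambda^+$. On $[K]^d$ the label is constant. Moreover, whether $\xi_n(s)=\xi_{n'}(s')$ depends only on $n$, $n'$ and the \emph{pattern} of $(s,s')$, meaning the positions of $s$ and $s'$ in $s\cup s'$. Let $H$ consist of the elements of $K$ in nonzero limit positions.

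Let $I_n$ be the set of $i<d$ such that changing only the $i$th entry of $s\in[K]^d$ changes $\xi_n(s)$. By homogeneity it does not matter which such change is tested. We claim that for $s,s'\in[K]^d$:
\begin{enumerate}
\item[(a)] if $s[I_n]=s'[I_n]$, then $\xi_n(s)=\xi_n(s')$;
\item[(b)] if $\xi_n(s)=\xi_{n'}(s')$, then $s[I_n]=s'[I_{n'}]$.
\end{enumerate}
For (a), move each of $s$ and $s'$ to their coordinatewise minimum, one entry at a time from the left. Only positions outside $I_n$ change.

For (b), we may assume that $s\cup s'\subseteq H$, as only the pattern matters. Suppose that $\zeta\in s[I_n]\setminus s'[I_{n'}]$, and let $\zeta_1<\zeta_2$ be the next two elements of $K$. Form $s_1$ from $s$ by replacing $\zeta$ with $\zeta_1$. Form $s_2$ from $s'$ by replacing $\zeta$, if it occurs, with $\zeta_2$. By (a), $\xi_{n'}(s_2)=\xi_{n'}(s')=\xi_n(s)$. The pairs $(s,s_2)$ and $(s_1,s_2)$ have the same pattern, so $\xi_n(s_1)=\xi_n(s)$. This contradicts $\zeta\in s[I_n]$. The reverse inclusion is symmetric.

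There are infinitely many elements of $K$ below, between and above the elements of $H$. So each $t\in[H]^{|I_n|}$ equals $s[I_n]$ for some $s\in[K]^d$, and by (a) we may set $v_n(t)=\xi_n(s)$. If $v_n(t)=v_{n'}(t')$, then $t=t'$ by (b). The pattern of a witnessing pair $(s,s')$ can be reproduced in $K$ with any other element of $[H]^{|t|}$ in place of $t$. Hence $v_n=v_{n'}$.
\end{proof}

\subsection{Ext and weighted cocycles}\label{ss:ext}
The functors $\Ext^k(E,-)$ are the right derived functors of $L(E,-)$ on locally convex spaces. An inductive sequence $(X_m)$ with linking maps $\iota$ is \emph{acyclic} if the map $\sigma(x)_m=x_m-\iota x_{m-1}$, with $x_{-1}=0$, makes the sequence
\begin{equation}\label{e:sigma}
0\longrightarrow\bigoplus_mX_m\xrightarrow{\ \sigma\ }\bigoplus_mX_m\longrightarrow\operatorname*{ind}_mX_m\longrightarrow0
\end{equation}
exact. We use the following standard facts; see \cite{Pa}, \cite[Chapters 2, 5 and 6]{W2} and, for nuclear spaces, \cite{Ja}.

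\begin{fact}\label{f:basic}
\leavevmode
\begin{enumerate}
\item Products of spaces $\ell^\infty(\Gamma)$ are injective. The groups $\Ext^k(E,X)$ can be computed from any exact resolution of $X$ by injectives. They commute with products in $X$, and short exact sequences in $X$ induce long exact sequences.
\item A complete nuclear \textup{(DF)}-space is the limit of an acyclic inductive sequence of Banach spaces with nuclear linking maps.
\item If $E$ is nuclear and $B$ is a Banach space, then $\Ext^k(E,B)=0$ for all $k>0$.
\end{enumerate}
\end{fact}

Item (3) holds because $B$ has an injective resolution by Banach spaces, and every operator from $E$ to a Banach space is nuclear and so lifts along surjections of Banach spaces.

Fix a semi-metrizable space $E$. Taking polars of a suitable neighborhood base gives absolutely convex weak$^*$ compact sets $W_n\subseteq E'$ with $W_n+W_n\subseteq W_{n+1}$, such that the equicontinuous sets are exactly the subsets of the $W_n$.

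Fix also disjoint sets $\Gamma_{m,l}$ for $m,l<\omega$. The elements of $\bigcup_l\Gamma_{m,l}$ form \emph{column $m$}. For $f\in\baire$ put
\[
\Gamma_f=\bigcup_{m<\omega}\ \bigcup_{l<f(m)}\Gamma_{m,l},\qquad w_f(\gamma)=f(m)-l\quad\text{for }\gamma\in\Gamma_{m,l}\subseteq\Gamma_f.
\]

\begin{definition}
A family $x\in(E')^{\Gamma_f}$ is \emph{$n$-bounded in column $m$} if $w_f(\gamma)x_\gamma\in W_n$ for all $\gamma\in\Gamma_f$ in that column. It is \emph{$n$-bounded} if this holds for every $m$. Let $B_f$ be the vector space of families that are $n$-bounded for some $n$.
\end{definition}

\begin{observation}\label{o:bounds}
If $f(m)\leq g(m)$, then restriction from $\Gamma_g$ to $\Gamma_f$ preserves $n$-boundedness in column $m$. A signed sum of $r$ families that are $n$-bounded in column $m$ is $(n+r)$-bounded there. Finally, $x$ is $n$-bounded in column $m$ for some $n$ if and only if $\{x_\gamma\mid\gamma\in\Gamma_{m,l}\}$ is equicontinuous for each $l<f(m)$.
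\end{observation}

\begin{definition}
Let $\cX\subseteq\baire$ and $h\colon\omega\to\omega\cup\{\infty\}$. The space $C^k(\cX,h)$ consists of the alternating families $c$ with
\[
c(g_0,\dots,g_k)\in B_{g_0\wedge\dots\wedge g_k\wedge h}\qquad(g_0,\dots,g_k\in\cX).
\]
The differential is
\[
\delta c(g_0,\dots,g_{k+1})=\sum_i(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_{k+1}),
\]
with restrictions understood. We write $H^k(\cX,h)$ for the cohomology. When $h\in\baire$, we augment the complex by $C^{-1}(\cX,h)=B_h$, which maps to $C^0(\cX,h)$ by restriction.
\end{definition}

\begin{proposition}\label{p:resolution}
Let $X=\bigoplus_m\prod_l\ell^\infty(\Gamma_{m,l})$. Suppose that $H^k(\baire,\infty)=0$ for all $k>0$, both for the given space $E$ and for $\K$ in place of $E$. Then $\Ext^k(E,X)=0$ for all $k>0$.
\end{proposition}

\begin{proof}
Let $X_f$ be the Banach space of those $x\in\K^{\Gamma_f}$ for which
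\[
\|x\|_f=\sup_\gamma w_f(\gamma)|x_\gamma|<\infty.
\]
It is isometric to $\ell^\infty(\Gamma_f)$, and $L(E,X_f)=B_f$. Let $D^\bullet$ be the complex $C^\bullet(\baire,\infty)$ formed with $\K$ in place of $E$, and give it the product topologies. Each $D^k$ is a product of spaces $X_f$, so it is injective, and $L(E,D^\bullet)=C^\bullet(\baire,\infty)$. It therefore suffices to show that $0\to X\to D^0\to D^1\to\cdots$ is exact.

A countable direct sum carries the box topology, so the seminorms $\|\cdot\|_f$ generate the topology of $X$. A scalar family with $\|x\|_f<\infty$ for all $f$ is bounded on each $\Gamma_{m,l}$ and vanishes on all but finitely many columns. Thus $X$ is the kernel of $D^0\to D^1$, with the subspace topology. The sequence is algebraically exact elsewhere by hypothesis.

It remains to see that each $\delta$ is open onto its range. Fix a finite $S\subseteq\baire$ with pointwise maximum $f$, and put $g(m)=(m+1)f(m)$. Given $x\in D^k$, we find $x'$ with $\delta x'=\delta x$ that is small on the tuples $s$ from $S$ whenever the finitely many values $\delta x(g,s)$ are small.

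If $k>0$, let $y(t)=x(g,t)$ for $t\in S^k$ and let $y$ vanish elsewhere. Then $x'=x-\delta y$ satisfies $x'(s)=\delta x(g,s)$.

If $k=0$, note that $w_f\leq w_g/(m+1)$ on column $m$ of $\Gamma_f$. Truncating $x(g)$ to finitely many columns therefore gives $y\in X$ with $\|x(g)-y\|_f$ as small as we please. Take $x'=x-y$.
\end{proof}

\section{The case of $k=0$}\label{s:base}

Our induction begins with the fact that uncountably many Cohen reals suffice to detect unboundedness. Here and in Section \ref{s:higher} we work in an extension $V[G]$ by $\Add(\omega,\chi)$. The space $E$ and the sets $\Gamma_{m,l}$ are arbitrary objects of $V[G]$. Note that by genericity
\begin{equation}\label{e:tall}
\sup_{\alpha\in A}f_\alpha(m)=\infty\quad\text{for every $m$ and every infinite $A\subseteq\chi$ in $V$.}
\end{equation}

\begin{lemma}\label{l:base}
Let $A\in V$ be an uncountable subset of $\chi$ and let $h\in\baire$. Then the sequence $0\to B_h\to C^0(\mathcal F_A,h)\to C^1(\mathcal F_A,h)$ is exact.
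\end{lemma}

\begin{proof}
By \eqref{e:tall}, for each $m$ some $\alpha\in A$ has $f_\alpha(m)\geq h(m)$. So a $0$-cocycle $c$ is the family of restrictions of a unique $x\in(E')^{\Gamma_h}$, and for each $m$ there is a least $\nu(m)<\omega$ such that $x$ is $\nu(m)$-bounded in column $m$. We must show that $\nu$ is bounded.

By the countable chain condition, the reals $h$ and $\nu$ lie in the extension generated by countably many coordinates. Choose $\alpha\in A$ outside these coordinates, and $n$ such that $c(f_\alpha)$ is $n$-bounded. Then $\nu(m)\leq n$ whenever $f_\alpha(m)\geq h(m)$. If $\nu$ were unbounded, then $\{m\mid\nu(m)>n\}$ would be infinite, and by genericity it would contain some $m$ with $f_\alpha(m)\geq h(m)$. This is a contradiction.
\end{proof}

\section{Propagating trivializations}\label{s:prop}

The next lemma is our version of the propagation argument of \cite[\S4]{BHL}. Bannister \cite{Ba} observed that this step can be stated as a theorem of \textsf{ZFC}.

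\begin{lemma}\label{l:prop}
Let $k>0$ and $\mathcal A\subseteq\cX\subseteq\baire$. Suppose that for every $g\in\baire$ the augmented complex $C^\bullet(\mathcal A,g)$ is exact in degrees $-1,0,\dots,k-1$. If the restriction of a cocycle $c\in C^k(\cX,h)$ to $\mathcal A$ is a coboundary, then $c$ is a coboundary.
\end{lemma}

\begin{proof}
After subtracting a coboundary, we may assume that $c$ vanishes on the tuples from $\mathcal A$. Suppose inductively that $1\leq p\leq k+1$ and that $c$ vanishes on all tuples with fewer than $p$ entries outside $\mathcal A$.

Fix a linear order on $\cX\setminus\mathcal A$. For an increasing $p$-tuple $\vec g$ from this set, define
\[
c_{\vec g}\in C^{k-p}\bigl(\mathcal A,\textstyle\bigwedge\vec g\wedge h\bigr),\qquad c_{\vec g}(\vec a)=c(\vec g,\vec a).
\]
In the equation $\delta c(\vec g,\vec a)=0$, the terms that omit an entry of $\vec g$ vanish. So $c_{\vec g}$ is a cocycle, of degree between $-1$ and $k-1$.

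If $p=k+1$, exactness gives $c_{\vec g}=0$ for all $\vec g$, so $c=0$. Otherwise $c_{\vec g}=\delta b_{\vec g}$ for some $b_{\vec g}$. Let $b\in C^{k-1}(\cX,h)$ be the alternating cochain with $b(\vec g,\vec a)=(-1)^pb_{\vec g}(\vec a)$ that vanishes on tuples not having exactly $p$ entries outside $\mathcal A$. Then $c-\delta b$ vanishes on all tuples with at most $p$ entries outside $\mathcal A$, and the induction continues.
\end{proof}

\section{Defining trivializations}\label{s:def}

We now describe the combinatorial structure from which a trivialization can be read off. It assigns barycenters to the simplices of a set $\mathcal A$, separately for each column. Such assignments, and the terms \emph{long} and \emph{short string}, come from \cite[\S\S5--6]{BHL}.

\begin{definition}\label{d:apex}
Let $k>0$, let $\mathcal A\subseteq\cY\subseteq\baire$, and let $\theta\colon[\cY]^{k+1}\to\omega$. A \emph{system of barycenters for $\theta$ on $\mathcal A$} is a family of elements $\eps^m_a\in\cY\setminus\mathcal A$, indexed by $m<\omega$ and by the nonempty $a\subseteq\mathcal A$ of size at most $k+1$, with the following properties. In (2) and (3), each $a_j$ is a $j$-element subset of $\mathcal A$.
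\begin{enumerate}
\item $\eps^m_a(m)\geq\min_{g\in a}g(m)$, and $\eps_a^m\neq\eps^m_{a'}$ whenever $|a|\neq|a'|$.
\item There are $m_0$ and $n_0$ such that, for all $m\geq m_0$ and all chains $a_1\subset\dots\subset a_{k+1}$, the \emph{long string} $\{\eps^m_{a_1},\dots,\eps^m_{a_{k+1}}\}$ has color $n_0$.
\item For each $1\leq i\leq k$ and each chain $a_i\subset\dots\subset a_k$, the color of the \emph{short string} $a_i\cup\{\eps^m_{a_i},\dots,\eps^m_{a_k}\}$ is eventually constant as $m\to\infty$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:def}
Let $k>0$ and let $c\in C^k(\cY,h)$ be a cocycle. Let $\theta(s)$ be the least $n$ such that $c(s)$ is $n$-bounded. Suppose that $\theta$ has a system of barycenters on $\mathcal A$, and that $\sup_{g\in\mathcal A}g(m)=\infty$ for every $m$. Then $c\res\mathcal A$ is a coboundary.
\end{proposition}

\begin{proof}
We first replace $c\res\mathcal A$ by a uniformly bounded cocycle. We work with oriented simplicial chains on $\cY$, so that a simplex with a repeated vertex is zero. Write $v*x$ for the cone on a chain $x$ with first vertex $v$.

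Fix $m$. For oriented simplices $a$ of $\mathcal A$ with at most $k+1$ vertices, define chains $S^ma$ and $P^ma$ recursively, extending linearly at each stage:
\begin{align*}
S^m[g]&=[\eps^m_{\{g\}}], & S^ma&=\eps^m_a*S^m\partial a,\\
P^m[g]&=[\eps^m_{\{g\}},g], & P^ma&=\eps^m_a*(a-P^m\partial a).
\end{align*}
Induction using $\partial(v*x)=x-v*\partial x$ gives
\begin{equation}\label{e:homotopy}
\partial S^m=S^m\partial,\qquad \partial P^m+P^m\partial=\mathrm{id}-S^m.
\end{equation}
If $|a|=k+1$, then $S^ma$ is a signed sum of $(k+1)!$ long strings. If $|a|=k$, then $P^ma$ is a signed sum of short strings, arising from a finite list of chains that does not depend on $m$.

By Definition \ref{d:apex}(1), every vertex $v$ of $S^ma$ or $P^ma$ satisfies $v(m)\geq(\bigwedge a)(m)$. So for $\gamma$ in column $m$ of $\Gamma_{\bigwedge a\wedge h}$ we may define
\[
b(a)_\gamma=c(P^ma)_\gamma\quad(|a|=k),\qquad c'(a)_\gamma=c(S^ma)_\gamma\quad(|a|=k+1).
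\]
For fixed $a$, the short strings in $P^ma$ take only finitely many colors as $m$ varies. By Observation \ref{o:bounds}, it follows that $b\in C^{k-1}(\mathcal A,h)$. Since $c$ is a cocycle, \eqref{e:homotopy} gives $c'=c\res\mathcal A-\delta b$. Thus $c'$ is a cocycle in $C^k(\mathcal A,h)$. By Definition \ref{d:apex}(2), with $N=n_0+(k+1)!$,
\begin{equation}\label{e:uniform}
\text{every value of $c'$ is $N$-bounded in every column $m\geq m_0$.}
\end{equation}

We now find $b'$ with $\delta b'=c'$. Let $a$ be a $k$-tuple from $\mathcal A$ and let $\gamma\in\Gamma_{m,l}\subseteq\Gamma_{\bigwedge a\wedge h}$. Choose $g_{m,j}\in\mathcal A$ with $g_{m,j}(m)>j$ for all $m$ and $j$, and fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Set
\[
b'(a)_\gamma=\begin{cases}c'(g_{m,l},a)_\gamma&\text{if }m<m_0,\\[2pt] \lim_{j\to\mathcal U}c'(g_{m,j},a)_\gamma&\text{if }m\geq m_0,\end{cases}
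\]
where the limit is taken in the weak$^*$ topology.

Suppose $m\geq m_0$. For large $j$, adjoining $g_{m,j}$ to $a$ does not change the weights in column $m$. By \eqref{e:uniform} and the compactness of $W_N$, the limit exists and $b'(a)$ is $N$-bounded in column $m$. In each of the finitely many columns $m<m_0$, the family $b'(a)$ is bounded by the last part of Observation \ref{o:bounds}. Hence $b'\in C^{k-1}(\mathcal A,h)$.

Finally, let $a$ be a $(k+1)$-tuple, and write $a^i$ for $a$ with its $i$th entry removed. The cocycle identity gives
\[
c'(a)_\gamma=\sum_i(-1)^ic'(g_{m,j},a^i)_\gamma\qquad\text{for all }j\geq l.
\]
Taking $j=l$, or passing to the limit, we obtain $\delta b'=c'$.
\end{proof}

\begin{remark}
For $k=1$, the first half of the proof moves each $g$ to a nearby vertex $\eps^m_{\{g\}}$ and joins two such vertices through $\eps^m_{\{g,g'\}}$. The cost of the first move may depend on $g$, but it is absorbed into the cochain $b$. The cost of the second move is the same for all pairs, and this is what makes the weak$^*$ limit available.
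\end{remark}

\section{The cases of $k>0$}\label{s:higher}

We return to $V[G]$ and show that systems of barycenters exist there. We identify $\alpha$ with $f_\alpha$ when forming strings and evaluating colorings.

\begin{lemma}\label{l:cohen}
Let $k>0$ and let $\lambda$ be an infinite cardinal. Let $Y\in V$ be a subset of $\chi$ of size at least $(\beth_{2k+2}(\lambda)^+)^V$. For every $\theta\colon[\mathcal F_Y]^{k+1}\to\omega$ in $V[G]$, there is a set $A\subseteq Y$ in $V$ of size $\lambda$ such that $\theta$ has a system of barycenters on $\mathcal F_A$.
\end{lemma}

\begin{proof}
Work first in $V$, with a name $\dot\theta$ forced to be a coloring of $[Y]^{k+1}$ by natural numbers. For each $s\in[Y]^{k+1}$, choose a maximal antichain of conditions deciding $\dot\theta(s)$. It is countable, so there is an injective sequence $(\xi_n(s))_{n<\omega}$ in $\chi$ that includes all the coordinates it uses. We arrange that $\xi_0(s)=\min s$. Let $\Phi_s$ record the conditions of the antichain, with $\xi_n(s)$ renamed as $n$, together with the values they decide.

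Apply Lemma \ref{l:delta} with $d=k+1$ to obtain $H$, $I_n$ and $v_n$. Note that $I_0=\{0\}$ and $v_0(\{\alpha\})=\alpha$. Since $\Phi_s$ is constant on $[H]^{k+1}$ and $G$ meets each antichain, the following continuity property holds in $V[G]$.
\begin{itemize}
\item[$(*)$] For each $s\in[H]^{k+1}$ there is $N(s)<\omega$ with this property: if $s'\in[H]^{k+1}$ and $f_{\xi_n(s')}\res N(s)=f_{\xi_n(s)}\res N(s)$ for all $n<N(s)$, then $\theta(s')=\theta(s)$.
\end{itemize}

In $V$, choose subsets $A<H_1<\dots<H_{k+1}$ of $H$, with $|A|=\lambda$ and each $H_j$ infinite. Put $\eta_j=\min H_j$. Call a subset $t$ of their union \emph{sparse} if it meets each $H_j$ in at most one point. For sparse $t$, let $t^*$ be the result of replacing its point in $H_j$, if there is one, by $\eta_j$, for every $j$.

Now fix $m$. In $V[G]$ we choose $\eps_a=\eps^m_a\in H_{|a|}$ by recursion on $|a|$. Given $a$, let
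\[
U_a=a\cup\{\eps_{a'}\mid\emptyset\neq a'\subsetneq a\}.
\]
This finite set lies below $H_{|a|}$. We ask that $\eps=\eps_a$ satisfy:
\begin{enumerate}
\item[(i)] $f_\eps(m)=\min_{\alpha\in a}f_\alpha(m)$;
\item[(ii)] $f_{v_n(t\cup\{\eps\})}\res m=f_{v_n(t^*\cup\{\eta_{|a|}\})}\res m$ for all $n<m$ and all sparse $t\subseteq U_a$ with $|t|+1=|I_n|$.
\end{enumerate}
The right-hand sides form a finite list of numbers and finite sequences, independent of $\eps$. So (i) and (ii) say that a certain finite set $p_\eps$ of assignments is satisfied by the generic, and the sequence $\langle p_\eps\mid\eps\in H_{|a|}\rangle$ belongs to $V$.

Each $p_\eps$ is a condition. Indeed, by Lemma \ref{l:delta}(3), two instances of (ii) that concern the same Cohen real have the same $t$ and the same function $v_n$, and so make the same demand. Requirement (i) concerns the value at $m$, which (ii) leaves free. Lemma \ref{l:delta}(3) also shows that the conditions $p_\eps$ for distinct $\eps$ use disjoint sets of coordinates. By genericity one of them lies in $G$, and we let $\eps_a$ be its index.

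Definition \ref{d:apex}(1) now holds. Let $s$ be a long or short string at stage $m$. It is sparse, and we claim that
\[
f_{\xi_n(s)}\res m=f_{\xi_n(s^*)}\res m\qquad\text{for all }n<m.
\]
To see this, put $u=s[I_n]$, so that $\xi_n(s)=v_n(u)$ and $\xi_n(s^*)=v_n(u^*)$. If $u\subseteq A$, then $u=u^*$. Otherwise $\max u=\eps_a$ for some $a$ in the chain defining $s$. Then $u\setminus\{\eps_a\}$ is a sparse subset of $U_a$, and (ii) proves the claim.

By $(*)$, therefore, $\theta(s)=\theta(s^*)$ as soon as $m\geq N(s^*)$. For every long string, $s^*=\{\eta_1,\dots,\eta_{k+1}\}$. For the short string of a chain $a_i\subset\dots\subset a_k$, we have $s^*=a_i\cup\{\eta_i,\dots,\eta_k\}$, which does not depend on $m$. This gives (2) and (3) of Definition \ref{d:apex}.
\end{proof}

In $V$, define $\lambda_0=\aleph_1$ and $\lambda_k=\beth_{2k+2}(\lambda_{k-1})^+$. These cardinals increase, and all are below $\beth_\omega$.

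\begin{theorem}\label{t:vanish}
Let $k>0$, and let $Y\in V$ be a subset of $\chi$ of size at least $\lambda_k$. In $V[G]$, we have $H^k(\cX,h)=0$ for all $\cX$ with $\mathcal F_Y\subseteq\cX\subseteq\baire$ and all $h\colon\omega\to\omega\cup\{\infty\}$.
\end{theorem}

\begin{proof}
We argue by induction on $k$. Let $c\in C^k(\cX,h)$ be a cocycle. By Lemma \ref{l:cohen}, Proposition \ref{p:def} and \eqref{e:tall}, there is $A\subseteq Y$ in $V$ of size $\lambda_{k-1}$ such that $c\res\mathcal F_A$ is a coboundary.

For each $g\in\baire$, the augmented complex $C^\bullet(\mathcal F_A,g)$ is exact in degrees $-1$ and $0$ by Lemma \ref{l:base}. It is exact in degrees $1,\dots,k-1$ by the inductive hypothesis. Lemma \ref{l:prop} shows that $c$ is a coboundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\chi\geq\beth_\omega$, Theorem \ref{t:vanish} applies in every positive degree with $Y=\chi$. By Proposition \ref{p:resolution},
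\begin{equation}\label{e:sumJ}
\Ext^k\bigl(E,\textstyle\bigoplus_mJ_m\bigr)=0\qquad(k>0)
\end{equation}
whenever each $J_m$ is a countable product of spaces $\ell^\infty(\Gamma)$.

We next show by induction on $k$ that, for all Fr\'echet spaces $X_m$, the natural map
\begin{equation}\label{e:add}
\bigoplus_m\Ext^k(E,X_m)\longrightarrow\Ext^k\bigl(E,\textstyle\bigoplus_mX_m\bigr)
\end{equation}
is an isomorphism.

For $k=0$, suppose that $T\colon E\to\bigoplus_m X_m$ is continuous and has infinitely many nonzero components. As $E$ is semi-metrizable, there is a null sequence in $E$ whose image lies in no finite partial sum. This is impossible, because the image is bounded.

For $k>0$, choose exact sequences $0\to X_m\to J_m\to X'_m\to0$ with $J_m$ as above and $X'_m$ Fr\'echet. Their direct sum is exact, since countable sums carry the box topology. By \eqref{e:sumJ} and the injectivity of each $J_m$, the two sides of \eqref{e:add} are the cokernels of the two maps in degree $k-1$ induced by $(J_m\to X'_m)_m$. The inductive hypothesis identifies these cokernels.

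Finally, take the long exact sequence of \eqref{e:sigma}. Under \eqref{e:add}, the map induced by $\sigma$ is the identity minus the shift on $\bigoplus_m\Ext^k(E,X_m)$. This map is injective in every degree, and its cokernel is the colimit. The theorem follows.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the Main Corollary]
Let $X$ be a complete nuclear (DF)-space, and write it as in Fact \ref{f:basic}(2). A nuclear map between Banach spaces factors through the injective space $\ell^\infty$, so it induces zero on $\Ext^k(E,-)$ for $k>0$. The colimit in the Main Theorem is therefore zero. Thus (P1) holds in $V[G]$. It fails under the continuum hypothesis by \cite{W1}, or by Proposition \ref{p:CH} below. Part (2) follows from the Main Theorem and Fact \ref{f:basic}(3).
\end{proof}

We also record a consequence whose statement involves no homological algebra.

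\begin{corollary}\label{c:complete}
In the model of the Main Theorem, let $Y$ be a complete locally convex space and let $X$ be a closed subspace isomorphic to an acyclic \textup{(LF)}-space. Then $Y/X$ is complete.
\end{corollary}

\begin{proof}
Let $\K_0$ be the line with the indiscrete topology. A Hausdorff space $Z$ is complete if and only if $\Ext^1(\K_0,Z)=0$. Indeed, $Z$ is dense in any extension of $\K_0$ by $Z$, so if $Z$ is complete then its identity extends to a retraction. If $Z$ is not complete, adjoining one vector of its completion gives a nonsplit extension.

Fr\'echet spaces have Hausdorff injective resolutions, so $\Ext^k(\K_0,-)$ vanishes on them. By the Main Theorem, $\Ext^2(\K_0,X)=0$. Now use the exact sequence
\[
\Ext^1(\K_0,Y)\to\Ext^1(\K_0,Y/X)\to\Ext^2(\K_0,X).\qedhere
\]
\end{proof}

\section{Counterexamples}\label{s:counter}

We prove part (3) of the Main Corollary by giving one example under the continuum hypothesis and another under its negation. Both use the following construction.

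Let $(X_\alpha)_{\alpha<\omega_1}$ be an inverse system of Banach spaces whose limit $X$ has dense image in each $X_\alpha$. Suppressing the bonding maps, put
\[
Z=\Bigl\{z\in\prod_{\alpha<\beta<\omega_1}X_\alpha\Bigm| z_{\alpha\beta}+z_{\beta\gamma}=z_{\alpha\gamma}\text{ for all }\alpha<\beta<\gamma\Bigr\}.
\]
Let $Q\subseteq Z$ be the range of the map $\delta\colon\prod_\alpha X_\alpha\to Z$ given by $(\delta x)_{\alpha\beta}=x_\beta-x_\alpha$.

\begin{lemma}\label{l:lift}
If some linear map $\KN\to Z/Q$ has no continuous linear lift to $Z$, then $\Ext^2(\KN,X)\neq0$.
\end{lemma}

\begin{proof}
The map $\delta$ is open onto $Q$. To see this, let $S\subseteq\omega_1$ be finite with maximum $\beta$, and suppose that $(\delta x)_{\alpha\beta}$ is small for all $\alpha\in S\cap\beta$. Subtracting from $x$ an element of $X$ close to $x_\beta$ makes $x$ small on $S$. So the sequence $0\to X\to\prod_\alpha X_\alpha\to Q\to0$ is exact. Since $\KN$ is nuclear, Fact \ref{f:basic} gives $\Ext^1(\KN,\prod_\alpha X_\alpha)=0$. Hence $\Ext^1(\KN,Q)$ embeds in $\Ext^2(\KN,X)$.

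Next, $Q$ is dense in $Z$. Given $z$ and $\beta$, put $x_\alpha=-z_{\alpha\beta}$ for $\alpha<\beta$ and $x_\alpha=0$ otherwise. Then $\delta x$ agrees with $z$ on all indices at most $\beta$. So $Z/Q$ is indiscrete, and every linear map into it is continuous. The hypothesis and the exact sequence
\[
L(\KN,Z)\to L(\KN,Z/Q)\to\Ext^1(\KN,Q)
\]
now show that $\Ext^1(\KN,Q)\neq0$.
\end{proof}

The first example is of the kind found by Wengenroth \cite{W1,W2}, and we claim no novelty for it.

\begin{proposition}\label{p:CH}
If $2^{\aleph_0}=\aleph_1$, then $\Ext^2(\KN,\varphi)\neq0$.
\end{proposition}

\begin{proof}
Choose $g_\alpha\colon\omega\to[1,\infty)$ for $\alpha<\omega_1$ so that $g_\beta/g_\alpha\to\infty$ whenever $\alpha<\beta$, and so that every sequence is eventually dominated by some $g_\alpha$. Let $X_\alpha=\{x\in\KN\mid g_\alpha x\in c_0\}$, with the weighted supremum norm. The limit of this decreasing system is $\varphi$, which is dense in each $X_\alpha$.

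We first show that $Z\neq Q$. Enumerate $\KN$ as $\{y_\beta\mid\beta<\omega_1\}$. We construct $u_\beta\in\KN$ such that $u_\beta-u_\alpha\in X_\alpha$ for all $\alpha<\beta$, and $u_\beta-y_\beta\notin X_\beta$.

At stage $\beta$ there is some $u$ with $u-u_\alpha\in X_\alpha$ for all $\alpha<\beta$. This is clear unless $\beta$ is a limit ordinal. In that case take $\alpha_n\uparrow\beta$. Modify $u_{\alpha_{n+1}}-u_{\alpha_n}$ by an element of $\varphi$ to obtain a vector $d_n$ of norm at most $2^{-n}$ in each of $X_{\alpha_0},\dots,X_{\alpha_n}$, and let $u=u_{\alpha_0}+\sum_nd_n$. The vector $1/g_\beta$ lies in $X_\alpha$ for all $\alpha<\beta$, but not in $X_\beta$. So one of $u$ and $u+1/g_\beta$ can serve as $u_\beta$.

Put $z_{\alpha\beta}=u_\beta-u_\alpha$. If $z=\delta x$, then $u_\alpha-x_\alpha$ is independent of $\alpha$. It thus equals some $y_\beta$, and this contradicts the choice of $u_\beta$. So $z\in Z\setminus Q$.

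Now let $T\colon\KN\to Z$ be continuous and linear, and put $N_n=\{y\in\KN\mid y\res n=0\}$. Each map $y\mapsto T(y)_{0\beta}$ takes values in a Banach space, so it vanishes on some $N_n$. A single $n$ works for uncountably many $\beta$. For $y\in N_n$, put $x_0=0$ and $x_\alpha=T(y)_{0\alpha}$ for $\alpha>0$. Taking such a $\beta>\alpha$ gives $x_\alpha=-T(y)_{\alpha\beta}\in X_\alpha$. Hence $T(y)=\delta x\in Q$.

Every liftable map $\KN\to Z/Q$ therefore vanishes on some $N_n$. A linear map sending every unit vector to $z+Q$ does not, and Lemma \ref{l:lift} applies.
\end{proof}

Here $Q\cong(\prod_\alpha X_\alpha)/\varphi$ is a proper dense subspace of $Z$. So the conclusion of Corollary \ref{c:complete} is also independent of \textsf{ZFC}.

The second example uses a classical coherent sequence on $\omega_1$. Coherence on $\omega_1$ is also the source of the \textsf{ZFC} failures of additivity for strong homology in \cite{Pr,BL2}.

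\begin{proposition}\label{p:notCH}
If $2^{\aleph_0}>\aleph_1$, then $\Ext^2(\KN,X)\neq0$ for some complete \textup{(DF)}-space $X$.
\end{proposition}

\begin{proof}
Let $\kappa=\beth_{\omega_2}$, so that $\kappa^{\aleph_1}=\kappa<\kappa^{\aleph_2}$. The Hilbert space $R=\ell^2(\kappa)$ has cardinality $\kappa$. Let $X_\alpha=\ell^2(\alpha;R)$, with restrictions as bonding maps. The limit $X$ is the vector space $\ell^2(\omega_1;R)$ with the seminorms $\|x\res\alpha\|$. It is complete, and it maps onto each $X_\alpha$.

We check that $X$ is a (DF)-space. Any countably many vectors are supported below a common $\alpha$. So the bounded sets of $X$ are the norm-bounded ones, and they have a fundamental sequence. Suppose that $U$ is a bornivorous intersection of countably many closed absolutely convex zero neighborhoods. Then $U$ contains a norm ball, and it contains the kernel of $x\mapsto x\res\alpha$ for some $\alpha<\omega_1$. Being convex, it is a zero neighborhood.

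Fix injections $e_\alpha\colon\alpha\to\omega$ such that $e_\beta\res\alpha$ and $e_\alpha$ differ at only finitely many points whenever $\alpha<\beta$ \cite[II.5.9]{Ku}. For $r\in R$, define $z^r\in Z$ by $z^r_{\alpha\beta}=(e_\beta\res\alpha-e_\alpha)\,r$.

Suppose that $z^r=\delta x$. Then the functions $e_\alpha r-x_\alpha$ are restrictions of a single $u\colon\omega_1\to R$. This $u$ is bounded on some infinite subset of some $\alpha<\omega_1$, and $x_\alpha$ is bounded. Since $e_\alpha$ is injective, it follows that $r=0$. Thus $R$ embeds linearly in $Z/Q$.

The vector space $\KN$ has dimension $2^{\aleph_0}\geq\aleph_2$, so there are at least $\kappa^{\aleph_2}>\kappa$ linear maps $\KN\to Z/Q$. On the other hand, $|Z|\leq\kappa^{\aleph_1}=\kappa$ and $\KN$ is separable, so there are at most $\kappa^{\aleph_0}=\kappa$ continuous maps $\KN\to Z$. Lemma \ref{l:lift} applies.
\end{proof}

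Since $\varphi$ is a complete (DF)-space, Propositions \ref{p:CH} and \ref{p:notCH} together prove part (3) of the Main Corollary.

\section{Conclusion}\label{s:concl}

The counterexample of Proposition \ref{p:notCH} is not bornological, while the positive result for (P2) assumes acyclicity. Our arguments leave the intermediate case undecided.

\begin{question}
Is it consistent that $\Ext^k(E,X)=0$ for all $k>0$, all nuclear metrizable spaces $E$, and all complete \textup{(LB)}-spaces $X$?
\end{question}

If the ground model satisfies the generalized continuum hypothesis and $\chi=\beth_\omega$, then $2^{\aleph_0}=\aleph_{\omega+1}$ in our model.

\begin{question}
Does \textup{(P1)} imply that $2^{\aleph_0}>\aleph_\omega$?
\end{question}

We obtained the Main Theorem from a forcing argument rather than from the algebraic additivity theorem of \cite{Ba}, because the sets of $n$-bounded families are not subgroups. It would be useful to know whether this is necessary.

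\begin{question}
Does the additivity of derived limits for countable sums of towers of abelian groups imply \textup{(P1)}?
\end{question}

\end{document}
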